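\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\zz}{\mathbf{Z}}
\newcommand{\ff}{\mathbf{F}_p}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Seifert forms, concordance and finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Seifert matrix with nontrivial Alexander polynomial is shared by infinitely many
pairwise non-concordant knots. We give an elementary proof of this theorem of
Livingston and Kim, in which the only signatures used are the ordinary signatures of
4--manifolds.
\end{abstract}

\noindent\textbf{Keywords}\quad Concordance, Seifert matrix, signature, finite cover

\section{Introduction}

A Seifert matrix of a knot determines its image in Levine's algebraic concordance
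group \cite{le}, but rarely determines its concordance class. Livingston
\cite[Theorem 1.1]{li} proved that a Seifert matrix of $K$ is shared by infinitely
many non-concordant knots whenever some irreducible factor of the Alexander polynomial
$\Delta_K(t)$ is not a cyclotomic polynomial whose index has at least three distinct
prime divisors. Taehee Kim \cite{k1} weakened the hypothesis to $\Delta_K(t)\ne1$, and
further extensions appear in \cite{cfp,ck,k2}.

Both proofs compute secondary signature invariants. Livingston uses the Casson--Gordon
obstruction \cite{cg}, Gilmer's additivity theorem and Litherland's satellite formula,
together with Riley's theorem on the growth of homology in branched covers. Kim uses
the $L^2$--signature obstruction of \cite{cot}, a satellite formula for it, and the
Cheeger--Gromov bound \cite{chg}. We prove the following without any of these results.

\begin{theorem}\label{main}
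Let $V$ be a Seifert matrix of a knot $K$ whose Alexander polynomial has degree $d>0$,
and let $p$ be a prime not dividing its leading coefficient. There are knots
$K_0=K,K_1,K_2,\ldots$, all with Seifert matrix $V$, such that each concordance class
contains $K_n$ for at most $p^{2d}$ values of $n$. In particular, infinitely many
pairwise non-concordant knots have Seifert matrix $V$.
\end{theorem}

Here $\Delta_K(t)$ is normalized to be a polynomial with nonzero constant term and
$\Delta_K(1)=1$, so the hypothesis says that $\Delta_K(t)\ne1$. Theorem \ref{main}
therefore contains the theorems of Livingston and Kim. Concordances are only required
to be topologically locally flat, so the smooth case is included. The hypothesis cannot
be dropped, because a knot with trivial polynomial is topologically slice \cite{fq}.

If too many of the $K_n$ were concordant to one knot, two of the concordances would
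carry mod $p$ cohomology classes with the same boundary values. From these two we build
a \emph{closed} 4--manifold that violates the next theorem. We write $\sigma$ for the
signature and $\chi$ for the Euler characteristic, and call an embedded 2--sphere of
self-intersection $-1$ a \emph{$(-1)$--sphere}.

\begin{theorem}\label{closed}
Let $W$ be a closed, connected, oriented topological 4--manifold with
$\sigma(W)=\chi(W)$, and let $p$ be a prime. If $\wt W$ is a connected infinite cyclic
cover of $W$ and $H_1(\wt W;\ff)$ is finite, then no connected $p$--fold cyclic cover
of $\wt W$ contains a $(-1)$--sphere.
\end{theorem}

Two facts about the signature are assumed: it is additive when 4--manifolds are glued
along boundary components (Novikov), and it is multiplicative in finite covers of
closed manifolds. Background on Seifert matrices and infinite cyclic covers can be
found in \cite{rol}, on handles and immersed surfaces in \cite{gs}, and on the
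foundations of topological 4--manifolds in \cite{fq,fnop}.

\medskip\noindent
\textbf{Remark}\quad Several ingredients are borrowed. The knots come from knotting the
bands of a Seifert surface, as in \cite{li}. The finiteness arguments for homology are
due to Milnor \cite{mi} and to Casson and Gordon \cite{cg}, and the idea of exploiting
this finiteness in covers of large degree is also from \cite{cg}. Mod $p$ Alexander
modules are used in \cite{cha,k2}, and Lemma \ref{survive} is a weak form of the
standard fact that a concordance gives a metabolizer for the Blanchfield pairing.
Positive definite cobordisms between knots are studied in \cite{cgo,chh}. The proof of
Theorem \ref{closed} follows the pattern of known inequalities between $\sigma$ and
$\chi$; see \cite{jk,lu}. The step that appears to be new is the pigeonhole
construction of a closed manifold, which removes the need to define, compute or bound
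any secondary invariant.

\section{Proof of Theorem \ref{main}}

Homology and cohomology have coefficients in $\ff$ unless others are shown, and
$\Lambda=\ff[t,t^{-1}]$. Manifolds are oriented, and covers carry the lifted
orientation. We write $M(K)$ for zero surgery on $K$. If $H_1(X;\zz)\cong\zz$ is
generated by a meridian, then $\wt X$ is the infinite cyclic cover of $X$, and $t$ is
the deck transformation given by the meridian.

Let $F$ be a Seifert surface for $K$ with matrix $V$, presented as a disk with $2g$
bands, and let $\eta_1,\ldots,\eta_{2g}$ be small unknotted circles around the bands,
lying in disjoint balls. The $\Lambda$--module $H_1(\wt M(K))$ is presented by
$tV-V^T$ and is spanned by the lifts of the $\eta_l$. (See \cite[Section 8C]{rol} for
the knot exterior. Zero surgery changes nothing, since the longitude bounds a lift of
$F$.) By the symmetry of $\Delta_K(t)$, the prime $p$ divides neither of its extreme
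coefficients. Hence
\begin{equation}\label{dim}
\dim_{\ff} H_1(\wt M(K))=d>0,
\end{equation}
and the same holds for every knot with Seifert matrix $V$.

\medskip\noindent
\textbf{The knots}\quad
Let $U_l$ be a thin tubular neighborhood of $\eta_l$ missing $F$, and let
$\gamma_l\subset U_l$ be an untwisted Whitehead double of $\eta_l$. The $\gamma_l$
form an unlink in $S^3$. Changing one crossing in the clasp turns $\gamma_l$ into the
boundary of an embedded disk in $U_l$. Thus $\gamma_l\times\{1\}$ bounds an immersed
disk $D_l\subset U_l\times[0,1]$ with a single double point. The double point loop,
which is the image of an arc joining the two preimages of that point, runs once around
$U_l$. Reversing the clasp reverses the sign of the double point, and we choose the
clasp that makes it positive.

Perform $+1$ surgery on every $\gamma_l$. The result is again $S^3$, and $K$ becomes a
knot $K'$. A curve outside the $U_l$ has linking number zero with each $\gamma_l$, so
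it bounds a surface missing them. The surgery therefore preserves linking numbers
between such curves. In particular $F$, now a Seifert surface for $K'$, still has
matrix $V$. Put $K_0=K$ and $K_{n+1}=(K_n)'$. (Each step ties a trefoil in every band,
but this description will not be needed.)

Attach 2--handles to $M(K)\times[0,1]$ along the $\gamma_l\times\{1\}$ with framing
$+1$. This gives a cobordism $E$ from $M(K)$ to $M(K')$ with three properties.
\begin{enumerate}
\item[(a)] $\sigma(E)=\chi(E)$.
\item[(b)] The inclusion of either end induces isomorphisms on $H_1(-;\zz)$ and on the
first homology of infinite cyclic covers.
\item[(c)] Every connected $p$--fold cyclic cover of $\wt E$ contains a
$(-1)$--sphere.
\end{enumerate}

To prove (a), let $S_l$ be the immersed sphere formed by $D_l$ and the core of the
$l$th handle. The $S_l$ are disjoint, each has homological self-intersection equal to
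the framing $+1$, and together with $H_2(M(K);\zz)$ they generate $H_2(E;\zz)$. So
$\sigma(E)=2g=\chi(E)$.

For (b), the $\gamma_l$ are null-homotopic, so $\pi_1(M(K))\to\pi_1(E)$ is an
isomorphism. Turning the handles upside down shows that $\pi_1(M(K'))\to\pi_1(E)$ is
onto. It therefore induces a surjection $\zz\to\zz$ on $H_1(-;\zz)$, and a surjection
$H_1(\wt M(K'))\to H_1(\wt E)$ between vector spaces which by (\ref{dim}) both have
dimension $d$. Both surjections are isomorphisms.

For (c), recall that the homological self-intersection of an immersed surface is its
normal Euler number plus twice the signed count of its double points. Thus $S_l$ has
normal Euler number $1-2=-1$. The given cover is defined by a nonzero class in
$H^1(\wt E)$, and by (b) this class is nonzero on some lift of some $\eta_l$. It is
therefore nonzero on the double point loop of some lift of $S_l$ to $\wt E$. Since
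$S^2$ is simply connected, this immersed sphere lifts further to the $p$--fold cover,
where the double point loop no longer closes up. The lifted sphere is embedded and has
the same normal bundle, so it is a $(-1)$--sphere.

\medskip\noindent
\textbf{The closed manifold}\quad
Let $E_n$ be the cobordism just constructed from $M(K_n)$ to $M(K_{n+1})$. For each
cobordism we use, fix $t$--equivariant identifications of the ends of its infinite
cyclic cover with the covers of the corresponding zero surgeries. Any gluing of
cobordisms then lifts to a gluing of their covers. By (b), the restriction maps
identify all the groups $H^1(\wt M(K_n))$ and $H^1(\wt E_n)$ with a single group $A$
of order $p^d$.

Suppose that $K_n$ is concordant to a fixed knot $J$ for more than $p^{2d}$ values of
$n$. We may take $J$ to be a copy of one of these knots, so that $H^1(\wt M(J))$ also
has order $p^d$. For each such $n$, Lemma \ref{survive} below gives a cobordism $C_n$
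from $M(K_n)$ to $M(J)$ and a class $\alpha_n\in H^1(\wt C_n)$ that is nonzero on
$\wt M(K_n)$. The restrictions of $\alpha_n$ to the two ends form an element of
$A\times H^1(\wt M(J))$, a set with $p^{2d}$ elements. Hence two indices $m<n$ give
the same pair $(a,b)$, with $a\ne0$. Glue the cobordisms in a circle to obtain the
closed, connected, oriented manifold
\[
W=E_m\cup E_{m+1}\cup\cdots\cup E_{n-1}\cup C_n\cup(-C_m).
\]

By (a) and Lemma \ref{survive}, every piece has $\sigma=\chi$. Both quantities add
under gluing along closed 3--manifolds, so $\sigma(W)=\chi(W)$. The covers of the
pieces form a connected infinite cyclic cover $\wt W$. They have finite first homology
and meet along finitely many connected 3--manifolds, so $H_1(\wt W)$ is finite by the
Mayer--Vietoris sequence.

Take the class $a$ on each $\wt E_i$, the class $\alpha_n$ on $\wt C_n$ and the class
$\alpha_m$ on $\wt C_m$. These agree wherever two pieces meet, so by Mayer--Vietoris
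they are the restrictions of a class in $H^1(\wt W)$. Since $a\ne0$, this class
defines a connected $p$--fold cyclic cover of $\wt W$ whose part over $\wt E_m$ is also
connected. By (c) that part contains a $(-1)$--sphere, contradicting Theorem
\ref{closed}, which is proved in the next section.

It remains to supply the lemma.

\begin{lemma}\label{survive}
Let $K$ and $J$ be concordant knots with $H_1(\wt M(K))\ne0$. There is an integral
homology cobordism $C$ from $M(K)$ to $M(J)$ in which their meridians are homologous.
It satisfies $\sigma(C)=\chi(C)=0$, the group $H_1(\wt C)$ is finite, and the
restriction $H^1(\wt C)\to H^1(\wt M(K))$ is nonzero.
\end{lemma}

\begin{proof}
Write $M=M(K)$. A concordance in $S^3\times[0,1]$ has a tubular neighborhood
\cite[Section 9.3]{fq}, and its exterior $X$ has the integral homology of a circle,
generated by a meridian. Form $C$ by attaching $D^2\times S^1\times[0,1]$ to $X$ in
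place of this neighborhood, with $\partial D^2$ going to the longitude that is
null-homologous in $X$. The ends of $C$ are $M$ and $M(J)$. By Mayer--Vietoris, each
includes into $C$ by an integral homology isomorphism, so $\sigma(C)=\chi(C)=0$.

The exact sequence
\[
\cdots\to H_i(\wt X)\xrightarrow{\,t-1\,}H_i(\wt X)\to H_i(X)\to
H_{i-1}(\wt X)\to\cdots
\]
shows that $t-1$ is onto for $i\ge1$, since $H_1(X)\to H_0(\wt X)$ is an isomorphism
and $H_i(X)=0$ for $i\ge2$. As $X$ is a compact manifold, $H_i(\wt X)$ is finitely
generated over the principal ideal domain $\Lambda$. It can have no free summand, and
so is finite. Up to homotopy, $\wt C$ is $\wt X$ with one 2--cell attached. Hence every
$H_i(C;\Lambda)=H_i(\wt C)$ is finite.

Suppose that the restriction in the statement is zero. Then so is its $\ff$--dual
$H_1(M;\Lambda)\to H_1(C;\Lambda)$. By the exact sequence of the pair
$(C,\partial C)$, the composite
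\[
H_2(C,\partial C;\Lambda)\to H_1(\partial C;\Lambda)\to H_1(M;\Lambda)
\]
of the boundary map and the projection is onto. Poincar\'e duality identifies this
composite with the restriction $H^2(C;\Lambda)\to H^2(M;\Lambda)$. Since
$H_2(C;\Lambda)$ is torsion, the universal coefficient theorem factors this restriction
as
\[
H^2(C;\Lambda)\cong\operatorname{Ext}^1_\Lambda(H_1(C;\Lambda),\Lambda)\to
\operatorname{Ext}^1_\Lambda(H_1(M;\Lambda),\Lambda)\to H^2(M;\Lambda),
\]
and the map between the Ext groups is zero by assumption. The composite is thus both
onto and zero. So $H_1(M;\Lambda)=H_1(\wt M)=0$, contrary to hypothesis.
\end{proof}

\section{Proof of Theorem \ref{closed}}

For smooth manifolds the following is immediate from Hirzebruch's formula
$3\sigma=p_1$. The topological case is due to Schafer \cite[Theorem 8]{sch}; see also
\cite{fnop}.

\begin{theorem}\label{mult}
If $W'\to W$ is a covering of finite degree $k$ of closed oriented topological
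4--manifolds, then $\sigma(W')=k\,\sigma(W)$.
\end{theorem}

Let $b_1$ denote the first rational Betti number, and let $b^+$ and $b^-$ be the
numbers of positive and negative eigenvalues of the intersection form.

\begin{corollary}\label{negative}
If $\sigma(W)=\chi(W)$, then $b^-(W')=b_1(W')-1$ for every connected finite cover $W'$
of $W$.
\end{corollary}

\begin{proof}
Both $\sigma$ and $\chi$ are multiplied by the degree, so on $W'$ we have
$b^+-b^-=2-2b_1+b^++b^-$.
\end{proof}

We now show that a $(-1)$--sphere would produce finite covers in which $b^-$ is
unbounded and $b_1$ is bounded.

\begin{proof}[Proof of Theorem \ref{closed}]
Let $Y\to\wt W$ be a connected $p$--fold cyclic cover, defined by a class
$\alpha\in H^1(\wt W)$, and let $s$ generate its deck group. The mod $p$ singular chain
complex of $Y$ is free over $\ff[s]/(s^p-1)=\ff[s]/(s-1)^p$. The powers of $s-1$
therefore filter it with $p$ successive quotients, each isomorphic to the chain complex
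of $\wt W$. It follows that
\[
\dim H_1(Y)\le p\dim H_1(\wt W)<\infty.
\]

Let $t$ generate the deck group of $\wt W\to W$. Since $H^1(\wt W)$ is finite, some
power $t^r$ with $r\ge1$ fixes $\alpha$, and so lifts to a deck transformation $\tau$
of $Y\to W$. Suppose that $Y$ contains a $(-1)$--sphere $S$. As $S$ is compact, we may
replace $t^r$ and $\tau$ by a power so that the translates $\tau^jS$, $j\in\zz$, are
pairwise disjoint.

For $k\ge1$, the quotient $W_k=Y/\langle\tau^k\rangle$ is a connected cover of $W$ of
degree $prk$. The spheres $S,\tau S,\ldots,\tau^{k-1}S$ project to $k$ disjoint
$(-1)$--spheres in $W_k$, so $b^-(W_k)\ge k$. On the other hand, the infinite cyclic
cover $Y\to W_k$ gives an exact sequence $H_1(Y)\to H_1(W_k)\to\ff\to0$. By Corollary
\ref{negative},
\[
k\le b^-(W_k)=b_1(W_k)-1\le\dim H_1(W_k)-1\le\dim H_1(Y).
\]
This fails for large $k$.
\end{proof}

\begin{thebibliography}{99}

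\bibitem{cg} A.~J. Casson and C.~McA. Gordon, \emph{Cobordism of classical knots}, in:
\`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser (1986)
181--199.

\bibitem{cha} J.~C. Cha, \emph{Amenable $L^2$--theoretic methods and obstructions to
knot concordance}, Int. Math. Res. Not. (2014) 4768--4803.

\bibitem{cfp} J.~C. Cha, S. Friedl and M. Powell, \emph{Concordance of links with
identical Alexander invariants}, Bull. London Math. Soc. 46 (2014) 629--642.

\bibitem{chg} J. Cheeger and M. Gromov, \emph{Bounds on the von Neumann dimension of
$L^2$--cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential
Geom. 21 (1985) 1--34.

\bibitem{cgo} T.~D. Cochran and R.~E. Gompf, \emph{Applications of Donaldson's theorems
to classical knot concordance, homology 3--spheres and property P}, Topology 27 (1988)
495--512.

\bibitem{chh} T.~D. Cochran, S. Harvey and P. Horn, \emph{Filtering smooth concordance
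classes of topologically slice knots}, Geom. Topol. 17 (2013) 2103--2162.

\bibitem{ck} T.~D. Cochran and T. Kim, \emph{Higher-order Alexander invariants and
filtrations of the knot concordance group}, Trans. Amer. Math. Soc. 360 (2008)
1407--1441.

\bibitem{cot} T.~D. Cochran, K.~E. Orr and P. Teichner, \emph{Knot concordance, Whitney
towers and $L^2$--signatures}, Ann. of Math. 157 (2003) 433--519.

\bibitem{fq} M.~H. Freedman and F. Quinn, \emph{Topology of 4--manifolds}, Princeton
Math. Series 39, Princeton University Press (1990).

\bibitem{fnop} S. Friedl, M. Nagel, P. Orson and M. Powell, \emph{A survey of the
foundations of four-manifold theory in the topological category}, arXiv:1910.07372.

\bibitem{gs} R.~E. Gompf and A.~I. Stipsicz, \emph{4--manifolds and Kirby calculus},
Grad. Stud. Math. 20, Amer. Math. Soc. (1999).

\bibitem{jk} F.~E.~A. Johnson and D. Kotschick, \emph{On the signature and Euler
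characteristic of certain four-manifolds}, Math. Proc. Cambridge Philos. Soc. 114
(1993) 431--437.

\bibitem{k1} T. Kim, \emph{An infinite family of non-concordant knots having the same
Seifert form}, Comment. Math. Helv. 80 (2005) 147--155; arXiv:math/0402425.

\bibitem{k2} T. Kim, \emph{Knots having the same Seifert form and primary decomposition
of knot concordance}, arXiv:1708.05962.

\bibitem{le} J. Levine, \emph{Knot cobordism groups in codimension two}, Comment. Math.
Helv. 44 (1969) 229--244.

\bibitem{li} C. Livingston, \emph{Seifert forms and concordance}, Geom. Topol. 6 (2002)
403--408; arXiv:math/0101035.

\bibitem{lu} W. L\"uck, \emph{$L^2$--Betti numbers of mapping tori and groups},
Topology 33 (1994) 203--214.

\bibitem{mi} J. Milnor, \emph{Infinite cyclic coverings}, in: Conference on the
Topology of Manifolds, Prindle, Weber \& Schmidt (1968) 115--133.

\bibitem{rol} D. Rolfsen, \emph{Knots and links}, Publish or Perish (1976).

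\bibitem{sch} J.~A. Schafer, \emph{Topological Pontrjagin classes}, Comment. Math.
Helv. 45 (1970) 315--332.

\end{thebibliography}

\end{document}
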